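\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\of}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\gcode}[1]{\ulcorner #1\urcorner}
\newcommand{\ZFC}{\textsc{zfc}}
\newcommand{\CH}{\textsc{ch}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Infinite time completeness and constructibility]{The infinite time computable completeness theorem and the constructible reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the infinite time computable Completeness Theorem holds. Hamkins, Miller, Seabold and Warner showed that it is independent of \ZFC; we show that it is equivalent to the assertion that every real is constructible. More precisely, it holds for a given language if and only if the G\"odel codes of the symbols are constructible, and it holds with no translation of the language if and only if the set of codes has no perfect subset. The upward L\"owenheim-Skolem Theorem and two principles about computable presentations are also equivalent to the constructibility of every real.
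\end{abstract}

\maketitle

\section{Introduction}

Infinite time computable model theory, founded by Hamkins, Miller, Seabold and Warner \cite{HMSW}, studies theories and structures on the reals by means of the infinite time Turing machines of \cite{HL}. Its first question is whether a consistent decidable theory must have a decidable model. The \emph{infinite time computable Completeness Theorem} is the assertion that this is always so, provided that one may pass to a computable translation of the language. This assertion is independent of \ZFC. It holds if $V=L$ \cite[Theorem 22]{HMSW}, and it fails if $\omega_1^L$ is countable and \CH\ is false \cite[Theorem 23]{HMSW}; see also the later survey \cite{CH13}. The counterexample rests on a cardinality argument, which does not apply when \CH\ holds or when $\omega_1=\omega_1^L$. In this article we close the gap, and we do so for each language separately.

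\begin{theorem}\label{languages}
Let $\LL$ be a computably presented language, and let $S$ be the set of G\"odel codes of its nonlogical symbols.
\begin{enumerate}
\item Every consistent decidable $\LL$-theory has a decidable model in the given presentation of $\LL$ if and only if $S$ has no perfect subset, and this holds if and only if $\LL$ is well presented.
\item Every consistent decidable $\LL$-theory has a decidable model in a computable translation of $\LL$ if and only if $S\of L$.
\end{enumerate}
Both statements remain true with computable models in place of decidable models. Every failure is witnessed by a theory whose models have two elements.
\end{theorem}

Restricting to complete theories does not weaken the Completeness Theorem, and neither does allowing noncomputable translations. Several other principles considered in \cite{HMSW} turn out to have the same strength.

\begin{theorem}\label{equivalences}
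There is a complete consistent $\Delta^1_1$ theory $T^*$, in particular a decidable theory, such that the following are equivalent.
\begin{enumerate}
\item Every real is constructible.
\item The infinite time computable Completeness Theorem holds.
\item $T^*$ has a computable or decidable model in some computable presentation of its language.
\item Every infinite decidable model embeds elementarily into a decidable model of size continuum, in a computable translation of the language.
\item In languages coded in $\N$, every structure with a computable quotient presentation has a computable presentation.
\item In languages coded in $\N$, every decidable structure has a computable presentation.
\end{enumerate}
\end{theorem}

It was shown in \cite{HMSW} that well presented languages satisfy completeness, and positive results corresponding to (2), (4), (5) and (6) were obtained there from $V=L$. Our main contribution is the converses. In particular, (4) and (6) can fail, two possibilities left open in \cite[Section 8 and Question 39]{HMSW}. If no translation is allowed, then completeness and the upward L\"owenheim-Skolem Theorem \cite[Questions 20 and 25]{HMSW} are refutable in \ZFC.

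The closest other work is that of Hjorth and Nies \cite{HN}, who found a complete Borel theory with no Borel model. We take from that setting the idea of a theory whose models must carry an irregular set of reals, and from Coskey and Hamkins \cite{CH11} the use of measurability to move such arguments to infinite time. These ideas do not by themselves handle translations, because a translated model may yield only a $\Delta^1_2$ irregular set, and such sets can coexist with nonconstructible reals. For example, Schilhan \cite{Sch} proved that in the iterated Sacks extension of $L$ every analytic hypergraph has a $\mathbf\Delta^1_2$ maximal independent set. Our method is to use two symbols at once. Given a nonconstructible real, any translation is tame on some perfect set of symbols, and we provide in advance a second symbol that describes this perfect set and exploits it.

\subsection{Basic definitions}

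We follow the terminology of \cite{HMSW}. The reals $\R$ are the infinite binary sequences, and \emph{computable} and \emph{decidable} refer to infinite time Turing machines, with no parameter unless one is mentioned. We say \emph{recursive} for the finite time notion. Tuples of reals are coded by interleaving, and finite tags are tacitly used to keep different kinds of codes apart.

A \emph{computable presentation} of a language assigns real codes $\gcode s$ to its symbols so that the set of codes is decidable and the kind and arity of a symbol are computable from its code. A second computable presentation is a \emph{computable translation} of the first if the old code of each symbol is uniformly computable from its new code. A decidable set is \emph{well presented} if it has a well-ordering such that from any member one can uniformly compute a real coding the sequence of its predecessors. A language is well presented if its set of codes is. A set of reals is \emph{thin} if it has no nonempty perfect subset.

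A theory is \emph{decidable} if its set of consequences is. A model with a decidable underlying set is \emph{computable} if its functions, relations and constants are computable uniformly in their codes, and \emph{decidable} if its elementary diagram is decidable. Let us call it \emph{effective} if its atomic diagram is decidable, where atomic formulas may contain arbitrary terms. Computable models and decidable models are both effective. Our positive results on completeness produce models that are both computable and decidable, and our negative results exclude all effective models.

We identify a continuous function $e:\R\to\R$ with the real that lists the clopen sets $\{z\mid e(z)(n)=1\}$ according to a fixed enumeration without repetitions. Being a continuous function, or a continuous injection, is then an arithmetic property. Given $e$, a machine can evaluate it, decide membership in its range and, if it is injective, invert it.

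\subsection{Tools from descriptive set theory}

We use the following known results. Facts (A) and (E) also hold relative to any real parameter.

\begin{enumerate}
\item[(A)] Every $\Pi^1_1$ set is decidable, and decidable sets and graphs of computable functions are $\Delta^1_2$. Every computation \emph{settles} by a countable stage, either by halting or by completing a loop that it repeats forever. To code a settled run, or an accepting run, of a given program on a given input is a $\Pi^1_1$ property. The halting problem is undecidable \cite{HL}.
\item[(B)] If a program halts on input $x$, then some real coding the entire run, together with its length, is computable from $x$ \cite{W1}.
\item[(C)] Every set decidable from a real parameter is Lebesgue measurable \cite{CH11}.
\item[(D)] If a real $t$ is computable from $\tup{r,z}$ for every $z$ in a set of positive measure, then $t$ is computable from $r$. This is \cite[Theorem 1.1]{CS} relativized to $r$. We need it only in Section \ref{quotients}.
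\item[(E)] Every $\Pi^1_1$ relation has a $\Pi^1_1$ uniformization, and likewise for $\Sigma^1_2$. In particular, every nonempty $\Pi^1_1$ set contains a $\Pi^1_1$ singleton (Novikov-Kond\^o-Addison). Every nonempty $\Sigma^1_2$ set meets $L$ (Shoenfield), and every thin $\Sigma^1_2$ set is contained in $L$ (Mansfield-Solovay). See \cite{Jech,Mos}.
\item[(F)] There is a thin $\Pi^1_1$ set $C_1$ such that every constructible real is recursive in a member of $C_1$ (Guaspari, Kechris, Sacks; see \cite{Kec}).
\end{enumerate}

We record three consequences, all proved by classical arguments. A \emph{parity function} is a map $\chi:\R\to2$ such that $\chi(z)\neq\chi(z')$ whenever $z$ and $z'$ differ in exactly one digit.

\begin{lemma}\label{parity}
No parity function is computable from a real parameter.
\end{lemma}

\begin{proof}
Otherwise $\chi^{-1}(1)$ is measurable by (C). Flipping a late digit shows that it has relative measure $1/2$ in every basic open set, contrary to the Lebesgue density theorem.
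\end{proof}

\begin{lemma}\label{fubini}
If a decidable set $S$ carries a decidable linear order in which each point has countably many predecessors, then $S$ is thin. In particular, well presented sets are thin.
\end{lemma}

\begin{proof}
Suppose that $e:\R\to S$ is a continuous injection. The set $\{(z,z')\mid e(z')\leq e(z)\}$ is measurable by (C) and has countable vertical sections, so it is null. But together with its mirror image it covers the plane.
\end{proof}

By (E), it follows in passing that $\tup{\omega_1,<}$ has a computable presentation only if $\omega_1=\omega_1^L$, as was suspected in \cite[Section 5]{HMSW}.

The next lemma is the only way in which we use a nonconstructible real. Perfect set arguments of this kind are familiar from other characterizations of $\R\of L$; see \cite{TW}.

\begin{lemma}\label{selection}
Suppose that $\R\not\of L[r]$ and that $R$ is a $\Sigma^1_2(r)$ relation with $\forall x\,\exists y\,R(x,y)$. Then there are continuous $e,h:\R\to\R$, with $e$ injective, such that $R(e(z),h(z))$ for all $z$.
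\end{lemma}

\begin{proof}
Uniformize $R$ by a function with a $\Sigma^1_2(r)$ graph. The graph is not contained in $L[r]$, so by (E) there is a continuous injection $z\mapsto(e(z),h(z))$ into it. Since it is the graph of a function, $e$ is injective.
\end{proof}

\section{Thin sets and well presented languages}

Being well presented appears to be a strong computational requirement, but we now show that the topological obstacle of Lemma \ref{fubini} is the only one. Moreover, when that obstacle is present, there is a perfect subset that can be recovered from any one of its points. This will allow us to build decidable theories in an arbitrary language that is not thin, even if no symbol has a writable code.

\begin{theorem}\label{dichotomy}
For every decidable set $S$, exactly one of the following holds.
\begin{enumerate}
\item $S$ is well presented.
\item There is a continuous injection $e:\R\to S$ with decidable range, such that a single algorithm computes $e$ from any member of $\ran(e)$.
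\end{enumerate}
In particular, $S$ is well presented if and only if it is thin.
\end{theorem}

The proof runs the tree derivative of the Mansfield-Solovay theorem on a machine. It is related to the fact that members of thin $\Pi^1_1$ sets are constructed quickly; for infinite time versions of that phenomenon, see \cite{W2} and \cite[Section 3]{CSW}.

\begin{proof}
The alternatives are incompatible by Lemma \ref{fubini}. Fix a program deciding $S$, and enumerate $\N^{<\omega}$ recursively as $\sigma_0,\sigma_1,\ldots$ with $|\sigma_i|\leq i$. By (A), there are trees $U_{x,w}$ on $\N$ such that $U_{x,w}$ is well-founded exactly when $w$ codes an accepting run on $x$, and such that whether $\sigma_i\in U_{x,w}$ is determined recursively by $x\res i$ and $w\res i$. For a countable ordinal $\beta$, let $Y_\beta$ be the Shoenfield tree, consisting of the triples $(x\res n,w\res n,o)$ with $o\in\beta^n$ such that
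$$o(i)<o(j)\quad\text{whenever } i,j<n,\ \sigma_i\in U_{x,w}\text{ and }\sigma_i\supsetneq\sigma_j.$$
Let $S_\beta$ be the set of first coordinates of branches through $Y_\beta$. These sets increase with $\beta$, and their union is $S$. We well-order the nodes of $Y_\beta$ by length and then lexicographically. From any code for $\beta$, a machine can write down a copy of $Y_\beta$ with this ordering. It can also decide membership in $S_\beta$, which is $\Sigma^1_1$ in the code.

For $x\in S$, let $\rho(x)$ be the least $\beta$ with $x\in S_\beta$. We claim that a code for $\rho(x)$ is uniformly computable from $x$. By (B), some $w$ coding the accepting run is computable from $x$. The Kleene-Brouwer order of $U_{x,w}$ then gives a code, computable from $x$, for an ordinal $\beta$ with $x\in S_\beta$. So we may simulate all programs on $x$, pausing to test each output, until a code for such a $\beta$ appears. We then cut it down to the least one.

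Next we prune $Y_\beta$. At each stage, delete every node that does not have two extensions in the current tree with incompatible first coordinates, and at limits take intersections. The process stabilizes at a countable stage, leaving a tree $K_\beta$. When a node $t$ is deleted, the first coordinates of its extensions in the current tree are pairwise compatible; let $x^\beta_t$ be their union. Given a code for $\beta$, a machine can carry out this process by erasing nodes from its tape, recording the sequences $x_t^\beta$, and halting when a pass erases nothing. The results do not depend on the code used for $\beta$.

If $K_\beta$ is empty, then every $x\in S_\beta$ is some $x^\beta_t$. To see this, take a branch with first coordinate $x$, and consider the first stage at which one of its nodes $t$ is deleted. The whole branch lies in the tree at the beginning of that stage, so $x^\beta_t=x$. Thus, when $K_\beta$ is empty, we can compute a list of $S_\beta$ from any code for $\beta$.

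Suppose first that $K_\beta$ is empty for all countable $\beta$. Order the points $x\in S$ by $\rho(x)$, and then by the least $t$ with $x=x^{\rho(x)}_t$. This is a well-ordering. Given $x$, we compute a code for $\rho(x)$, prune $Y_\beta$ for each $\beta\leq\rho(x)$, and list the predecessors of $x$ in order. So (1) holds.

Otherwise, let $\beta$ be least with $K_\beta\neq\emptyset$. The set of codes for this ordinal is decidable. Every node of $K_\beta$ has two extensions in $K_\beta$ with incompatible first coordinates. Starting at the root and always choosing the least such pair, we obtain a continuous injection $e_0:\R\to S_\beta$. From any code for $\beta$ we can compute $e_0$, as well as a list of the countable set $D=\bigcup_{\gamma<\beta}S_\gamma$.

Call $u$ \emph{good} if $e_0(\tup{u,y})\notin D$ for all $y$. All but countably many reals are good. Goodness is decidable with the help of any code for $\beta$, so it is a $\Sigma^1_2$ property. By (E), there is therefore a $\Pi^1_1$ singleton $\tup{u,u'}$ with $u$ good. Let
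$$e(z)=e_0(\tup{u,\tup{u',z}}).$$
Every $x\in\ran(e)$ has $\rho(x)=\beta$. On input $x$, we check that $x\in S$, compute a code for $\rho(x)$, and check that it is a code for $\beta$. If so, we compute $e_0$ and check that $e_0^{-1}(x)$ exists and has the form $\tup{u,\tup{u',z}}$, which is possible because $\{\tup{u,u'}\}$ is decidable. These tests are passed exactly when $x\in\ran(e)$, and in that case we have found $e_0$, $u$ and $u'$, and hence $e$. So (2) holds.
\end{proof}

The following is a version of \cite[Lemma 22.1]{HMSW} that does not assume $V=L$.

\begin{lemma}\label{translation}
If $S\of L$ is decidable, then there is a computable bijection from a well presented set onto $S$.
\end{lemma}

\begin{proof}
Let $U$ be a $\Pi^1_1$ uniformization, choosing $w$ from $x$, of the relation ``$w\in C_1$ and $x$ is recursive in $w$.'' The set $S'=\{\tup{x,w}\in U\mid x\in S\}$ is decidable, and by (F) the first projection maps it bijectively onto $S$. The second projection is countable-to-one on $S'$, so it would map a perfect subset of $S'$ onto an uncountable compact subset of $C_1$. Hence $S'$ is thin, and Theorem \ref{dichotomy} applies.
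\end{proof}

\begin{lemma}\label{strings}
If $S$ is well presented, then so is every decidable set of finite strings over the disjoint union of $\N$ and $S$.
\end{lemma}

\begin{proof}
Order the alphabet with $\N$ before $S$. Order the strings by the latest member of $S$ occurring in them, putting first those with none, then by length, and then lexicographically. This is a well-ordering. From a string we can list, in order, all the letters that can occur in its predecessors, and so we can list the predecessors themselves. Finally, we discard those that are not in the given set.
\end{proof}

\section{The completeness theorem in a given language}

We begin with the positive direction. The existence of a decidable model is \cite[Theorem 21]{HMSW}. We give the Henkin construction in a form that also makes the model computable.

\begin{theorem}\label{henkin}
Every consistent decidable theory $T$ in a well presented language has a model that is both decidable and computable.
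\end{theorem}

\begin{proof}
Expand the language recursively by a constant $c_\varphi$ for each formula $\varphi(v_0)$ of the expanded language, writing $c_\varphi$ as the string $[\varphi]$. Let $T^H$ consist of $T$ and the axioms $\exists v_0\,\varphi\to\varphi(c_\varphi)$. Given a sentence $\sigma$, let $\vec c$ list the new constants occurring in it at any depth of nesting, and let $\eta$ be the conjunction of their axioms. Any model of $T+\eta$ in the language with $\vec c$ expands to a model of $T^H$, since the remaining constants can be interpreted by recursion on their length. Thus $T^H\vdash\sigma$ if and only if $T$ proves the universal closure of the formula obtained from $\eta\to\sigma$ by replacing $\vec c$ with new variables. So $T^H$ is consistent and decidable.

By Lemma \ref{strings}, the set of sentences and the set of new constants are well presented. Go through the sentences in order, accepting each one that is consistent with $T^H$ and those already accepted. The accepted sentences form a complete Henkin theory $\bar T\supseteq T^H$. To decide whether $\sigma\in\bar T$, a machine lists the predecessors of $\sigma$ and repeats the recursion up to $\sigma$. Each step requires only a countable list of questions about provability from $T^H$. So $\bar T$ is decidable.

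Take the Henkin model of $\bar T$, representing each class of provably equal new constants by its least member. We can compute this representative from any member of the class, by searching through its predecessors. The underlying set is therefore decidable, and the elementary diagram is decided by $\bar T$. The value of $f(\vec c\,)$ is the representative of the constant $c_{v_0=f(\vec c\,)}$, which is computable from $\gcode f$ and $\vec c$. The same applies to the original constant symbols.
\end{proof}

The counterexamples come from propositional logic. Consider propositional theories with one variable $p_z$ for each real $z$, and regard their models as functions $\chi:\R\to2$. Such a theory is decidable exactly when one can decide whether a given finite truth assignment extends to a model. Since a translated model gives only $\Sigma^1_2$ information about the original symbols, we need a theory that defeats all $\Sigma^1_2$ definitions.

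\begin{theorem}\label{diagonal}
There is a consistent decidable propositional theory $\Psi$ such that, if some real is not constructible, then no model of $\Psi$ has a $\Sigma^1_2$ graph.
\end{theorem}

\begin{proof}
We use at most one axiom against each definition. The axiom involves two variables, whose indices together reveal the reason for including it.

Write $p_{n,x}$ and $q_{n,x}$ for the variables with indices $0^{2n}1^\frown x$ and $0^{2n+1}1^\frown x$, and identify variables with their indices. Fix a $\Pi^1_1$ relation $W$ such that the sets
$$G_n=\{(p,i)\mid\exists w\,W(n,p,i,w)\}\qquad(n\in\N)$$
are all the $\Sigma^1_2$ subsets of $\R\times2$. A real $t=\tup{e,h,w,i,j}$ is a \emph{certificate} for $n$ if $e$ and $h$ are continuous functions, $e$ is injective, $i,j<2$, and
$$\forall z\,W(n,p_{n,e(z)},i,h(z))\qquad\text{and}\qquad W(n,q_{n,e},j,w).$$
This is a $\Pi^1_1$ relation of $n$ and $t$. By (E), there is a $\Pi^1_1$ relation, hence a decidable one, that selects one certificate for each $n$ that has any. Whenever $t=\tup{e,h,w,i,j}$ is the selected certificate for $n$, put into $\Psi$ the axiom
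$$\neg\bigl(p_{n,e(t)}\text{ has value }i\ \wedge\ q_{n,e}\text{ has value }j\bigr).$$

Distinct axioms have no variable in common, and either value of one variable in an axiom can be extended so as to satisfy that axiom. So $\Psi$ is consistent, and a finite assignment extends to a model unless it assigns both variables of some axiom and falsifies it. This condition is decidable. For each pair $p_{n,x}$, $q_{n,y}$ in the domain of the assignment, we check whether $y$ is a continuous injection $e$ with $x\in\ran(e)$. If so, we compute $t=e^{-1}(x)$ and check whether $t$ is the selected certificate for $n$ and has first coordinate $e$. The two variables share an axiom exactly when these tests are passed, and we can then read the axiom from $t$. So $\Psi$ is decidable.

Now suppose that $\R\not\of L$ and that $\chi:\R\to2$ has graph $G_n$. For every $x$ there is a pair $\tup{i,w}$ with $W(n,p_{n,x},i,w)$. By Lemma \ref{selection}, there are a continuous injection $e$ and continuous maps $z\mapsto i(z)$ and $z\mapsto h(z)$ such that $W(n,p_{n,e(z)},i(z),h(z))$ for all $z$. Restricting to a basic open set and reparametrizing, we may assume that $i(z)$ is constant. Having fixed $e$, let $j=\chi(q_{n,e})$ and choose $w$ with $W(n,q_{n,e},j,w)$. This shows that $n$ has a certificate.

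Let $t=\tup{e,h,w,i,j}$ now be the selected certificate for $n$. Since $G_n$ is the graph of $\chi$, we have $\chi(q_{n,e})=j$ and $\chi(p_{n,e(z)})=i$ for every $z$, including $z=t$. So $\chi$ falsifies an axiom of $\Psi$.
\end{proof}

Any language that is not thin can simulate these propositional theories.

\begin{lemma}\label{transfer}
Suppose that $\LL$ is computably presented and its set of codes is not thin. For every consistent decidable propositional theory $\Phi$ there is a consistent decidable $\LL$-theory $T_\Phi$, all of whose models have two elements, such that:
\begin{enumerate}
\item if $T_\Phi$ has an effective model in the given presentation, then $\Phi$ has a model computable from a real parameter;
\item if $T_\Phi$ has an effective model in a computable translation, then $\Phi$ has a model with a $\Sigma^1_2$ graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e$ as in Theorem \ref{dichotomy}(2), and let $a_z$ and $b_z$ be the symbols with codes $e(0^\frown z)$ and $e(1^\frown z)$. If at least one of them is a relation symbol, let $\theta_z(v)$ be the first such symbol applied to $(v,\ldots,v)$. Otherwise let $\theta_z(v)$ be the equation $a_z(v,\ldots,v)=b_z(v,\ldots,v)$, treating constants as functions of no arguments. On a two-element set, $a_z$ and $b_z$ can be interpreted so as to make the atomic formula $\theta_z$ identically true, or identically false, as we please.

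The theory $T_\Phi$ asserts that there are exactly two elements, that each $\theta_z$ has a constant truth value, and that these truth values satisfy each sentence of $\Phi$. It is consistent, because distinct formulas $\theta_z$ have no nonlogical symbol in common.

Given a sentence $\sigma$, we can compute the finite set $F$ of those $z$ for which $a_z$ or $b_z$ occurs in $\sigma$, and we can compute both symbols for each $z\in F$. Consider the finitely many structures on $\{0,1\}$ for these symbols and the other symbols of $\sigma$. Such a structure expands to a model of $T_\Phi$ if and only if each $\theta_z$ with $z\in F$ has a constant truth value and the resulting finite assignment extends to a model of $\Phi$. This test is decidable, and $T_\Phi\vdash\sigma$ exactly when $\sigma$ holds in all the structures that pass it. So $T_\Phi$ is decidable.

In any model of $T_\Phi$, the truth values of the $\theta_z$ form a model $\chi$ of $\Phi$. In case (1), we can compute $\chi$ from $e$ and one element of the model. In case (2), $\chi(z)=i$ holds if and only if there are an element $m$ and new codes $s,s'$ such that $s$ and $s'$ translate to $e(0^\frown z)$ and $e(1^\frown z)$, and $\theta_z(m)$, written with these new codes, has truth value $i$. This condition on $z,i,m,s,s'$ is decidable, since $e^{-1}$ is computable on the decidable set $\ran(e)$. So the graph of $\chi$ is $\Sigma^1_2$.
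\end{proof}

\begin{proof}[Proof of Theorem \ref{languages}]
By Theorem \ref{dichotomy}, the set $S$ is thin if and only if $\LL$ is well presented, and in this case Theorem \ref{henkin} provides the models. Suppose that $S$ is not thin. Let $\Phi$ have the axioms $p_z\leftrightarrow\neg p_{z'}$, for $z$ and $z'$ differing in exactly one digit, so that its models are the parity functions. A finite assignment extends to a model if and only if, whenever two of its indices differ in finitely many digits, they receive the same value just when the number of differences is even. So $\Phi$ is consistent and decidable. By Lemmas \ref{parity} and \ref{transfer}, the theory $T_\Phi$ has no effective model in the given presentation. This proves (1).

If $S\of L$, then Lemma \ref{translation} gives a well presented computable translation of $\LL$. Decidable theories remain decidable there, so Theorem \ref{henkin} applies. If $S\not\of L$, then there is a nonconstructible real, and $S$ is not thin, by (E). By Theorem \ref{diagonal} and Lemma \ref{transfer}, the theory $T_\Psi$ has no effective model in any computable translation. This proves (2).
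\end{proof}

\section{Nonstandard models of full arithmetic}

We turn now to a counterexample that survives arbitrary changes of presentation. Let
$$\NN=\tup{\N,Z,\mathrm{Sc},f}_{f:\N\to\N},$$
where $Z=\{0\}$, the relation $\mathrm{Sc}$ is the graph of the successor function, and every unary function on $\N$ has a symbol. In the \emph{standard presentation}, each function is coded by its graph and the two relations have codes in $\N$. The model $\NN$ is computable, and it is decidable because a machine can search its domain. A model of $\Th(\NN)$ is \emph{nonstandard} if some element is not reached from the element in $Z$ by finitely many successor steps. The following is an infinite time relative of Tennenbaum's theorem.

\begin{theorem}\label{tennenbaum}\
\begin{enumerate}
\item No nonstandard model of $\Th(\NN)$ is effective in the standard presentation.
\item If $\R\not\of L[r]$, then no nonstandard model of $\Th(\NN)$ is $r$-effective in any $r$-computable presentation of the language.
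\end{enumerate}
\end{theorem}

For a real $x$, let $f_x(n)$ be the natural number coding the string $x\res n$.

\begin{sublemma}\label{noperfect}
Suppose that a nonstandard model $\M$ of $\Th(\NN)$ is effective relative to some real, in some presentation of the language. Then there are no continuous $e$ and $h$, with $e$ injective, such that $h(z)=\gcode{f_{e(z)}}$ in that presentation for all $z$.
\end{sublemma}

\begin{proof}
Suppose that there are. Let $k(n)$ be the largest $k\leq n$ such that $e(z)\res n=e(z')\res n$ always implies $z\res k=z'\res k$. Since $e^{-1}$ is uniformly continuous, $k(n)$ tends to infinity. By the definition of $k(n)$, there is a function $g:\N\to2$ such that for all $z$ and $n$,
$$g(f_{e(z)}(n))\equiv\sum_{i<k(n)}z(i)\pmod 2.$$
Fix a nonstandard element $c$, and let $\chi(z)$ be the truth value in $\M$ of the atomic formula $Z(g(f_{e(z)}(c)))$. Then $\chi$ is computable from $h$, $\gcode g$, $\gcode Z$, $c$ and the parameter for $\M$.

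If $z$ and $z'$ differ in exactly one digit, then the formula
$$Z(g(f_{e(z)}(v)))\leftrightarrow\neg Z(g(f_{e(z')}(v)))$$
holds in $\NN$ for all but finitely many $v$. The exceptions are definable standard numbers, so the formula holds of $c$ in $\M$. Thus $\chi$ is a parity function, contradicting Lemma \ref{parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tennenbaum}]
In the standard presentation the map $x\mapsto\gcode{f_x}$ is continuous, so (1) follows from Lemma \ref{noperfect}.

For (2), suppose that $\M$ is such a model. The codes of $Z$ and $\mathrm{Sc}$ form $r$-decidable singletons, as each is the only relation symbol of its arity. So the relation ``$a$ is the standard number $n$ of $\M$,'' which asserts the existence of a finite successor chain, is $\Sigma^1_2(r)$. A function symbol is determined by its action on the standard numbers. Hence $s=\gcode{f_x}$ if and only if $s$ codes a function symbol and for every $n$ there are $a$ and $b$ such that $a$ is the standard number $n$, $b$ is the standard number $f_x(n)$, and this symbol maps $a$ to $b$ in $\M$. This relation of $x$ and $s$ is $\Sigma^1_2(r)$. Lemma \ref{selection} now provides the functions prohibited by Lemma \ref{noperfect}.
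\end{proof}

In particular, \ZFC\ proves that the countable decidable model $\NN$ has no decidable proper elementary extension in its given presentation. To obtain a complete theory all of whose models contain nonstandard numbers, we place many copies of $\NN$ side by side.

\begin{theorem}\label{complete}
There is a complete consistent $\Delta^1_1$ theory $T^*$ such that, whenever $\R\not\of L[r]$, it has no $r$-effective model in any $r$-computable presentation of its language.
\end{theorem}

\begin{proof}
Add to the language of $\NN$ a unary relation $C$ and a binary relation $E$. Let $\NN_j$ be $\NN$ with $C=\{j\}$. Let $\M_k$ be the disjoint union of $\omega$ copies of $\NN_j$ for each $j\geq k$, where $E$ is the relation of lying in the same copy. Define
$$T^*=\{\sigma\mid\M_k\models\sigma\text{ for all sufficiently large }k\}.$$
This set is consistent and closed under consequence. The reduct of $\M_k$ to the symbols of $\sigma$ has a copy on $\N$ that is uniformly recursive in $k$ and $\gcode\sigma$. Since satisfaction in structures on $\N$ is $\Delta^1_1$, so is $T^*$.

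To see that $T^*$ is complete, fix $\sigma$. Restrict to a finite language containing its symbols, replace the functions by their graphs, and let $q$ be the quantifier rank of the resulting sentence. There are finitely many classes of structures under the relation $\equiv_q$ of satisfying the same sentences of rank at most $q$. So the set of classes represented by $\{\NN_j\mid j\geq k\}$ is eventually constant. For $k$ and $k'$ beyond that point, there is a bijection between the components of $\M_k$ and those of $\M_{k'}$ that respects $\equiv_q$, since every class that occurs does so $\omega$ times. Playing the Ehrenfeucht-Fra\"\i ss\'e game separately in matched components shows that $\M_k\equiv_q\M_{k'}$. Thus $\sigma$ or $\neg\sigma$ is in $T^*$.

In any model of $T^*$, each $E$-class is closed under the functions, satisfies $\Th(\NN)$ and contains a member of $C$. This member is nonstandard, since for each $n$ the sentence saying that no member of $C$ is the number $n$ of its class holds in $\M_k$ for all $k>n$.

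Suppose that $\M\models T^*$ is $r$-effective in an $r$-computable presentation. By (E), it has an element $a\in L[r]$. Omitting $C$ and $E$ leaves an $r$-computable presentation of the language of $\NN$, because finitely many digits distinguish the codes of the four relation symbols. In this presentation the $E$-class of $a$ is an $\tup{r,a}$-effective nonstandard model of $\Th(\NN)$. By Theorem \ref{tennenbaum}, we have $\R\of L[r,a]=L[r]$.
\end{proof}

Theorem \ref{henkin} and Lemma \ref{translation} relativize to any real. So if theories, translations and models are all permitted real parameters, then the Completeness Theorem holds exactly when $\R\of L[r]$ for some real $r$.

\section{Computable presentations of quotients and decidable structures}\label{quotients}

A \emph{computable quotient presentation} of a structure is a computable model together with a decidable congruence whose quotient is isomorphic to that structure. Our lemmas give a short proof of the following form of \cite[Theorem 36]{HMSW}.

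\begin{theorem}\label{quotientyes}
If $\R\of L$, then in languages coded in $\N$, every structure with a computable quotient presentation has a computable presentation.
\end{theorem}

\begin{proof}
Let $\tup{A,\ldots,\equiv}$ be the quotient presentation. By Lemma \ref{translation}, there is a computable bijection onto $A$ from a well presented set $A'$, whose members we regard as names. The closed terms over these names have computable values in $A$, and they form a well presented set by Lemma \ref{strings}. So from any term $\tau$ we can compute the least term $\bar\tau$ whose value is $\equiv$-equivalent to that of $\tau$. The terms with $\tau=\bar\tau$ form a decidable set. Interpret relations on this set by evaluating the terms. Interpret a function or constant symbol by forming the corresponding term $\tau$ and passing to $\bar\tau$. This is a computable presentation of the quotient.
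\end{proof}

The converse holds in a strong form, since the counterexample can be a decidable structure.

\begin{theorem}\label{quotientno}
There is a decidable structure $\mathcal D$, in a language coded in $\N$, such that if some real is not constructible, then $\mathcal D$ has no computable presentation, even in a computable translation of the language.
\end{theorem}

We first find a decidable equivalence relation with complete invariants that can be recognized, but with none that can be computed. The construction uses a uniform version of the Lost Melody Theorem of \cite{HL}.

\begin{sublemma}\label{invariants}
There is a function $\pi:\R\to\R$ such that:
\begin{enumerate}
\item the graph of $\pi$, the range of $\pi$ and the relation $\pi(u)=\pi(u')$ are decidable;
\item no function $g:\R\to\R$ computable from a real parameter satisfies $g(u)=g(u')\iff\pi(u)=\pi(u')$ for all $u$ and $u'$.
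\end{enumerate}
\end{sublemma}

\begin{proof}
Consider the relation asserting that, for every program $p$, the $p$th column of $w$ codes a settled run of $p$ on input $r$. By (A) and (E), it is uniformized by a total function $w=J(r)$ with a $\Pi^1_1$ graph. Since $J(r)$ computes the halting problem relative to $r$, it is not computable from $r$. In particular, it is nonzero. Writing $+$ for digitwise addition modulo $2$ and using the lexicographic order, let
$$\pi(\tup{r,z})=\tup{r,\ J(r),\ \min(z,z+J(r))}.$$
The graph and range of $\pi$ are decidable, because a proposed value displays a candidate for $J(r)$, which can be checked. Also, $\tup{r,z}$ and $\tup{r',z'}$ have the same image if and only if $r=r'$ and $z+z'$ is either $0$ or $J(r)$. This proves (1).

Suppose that $g$ is as in (2) and is computable from $r$. Let $t=J(r)$, and let $\tau(z)$ be the halting time of the computation of $g(\tup{r,z})$. The set
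$$H=\{z\mid\tau(z+t)\leq\tau(z)\}$$
is decidable from $\tup{r,t}$, and hence measurable. Since $H\cup(H+t)=\R$, it has measure at least $1/2$.

Fix $z\in H$. Then $z+t$ is the unique $z'\neq z$ for which the computation of $g(\tup{r,z'})$ halts by time $\tau(z)$ with output $g(\tup{r,z})$. This condition on $z'$ is $\Sigma^1_1$ in $r$, $z$, $g(\tup{r,z})$ and a code for $\tau(z)$, so its unique solution is $\Delta^1_1$ in these parameters. By (B), they may all be taken to be computable from $\tup{r,z}$. So $z+t$, and therefore $t$, is computable from $\tup{r,z}$. As this holds for every $z\in H$, fact (D) shows that $t$ is computable from $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotientno}]
The structure has three disjoint sorts $X$, $Y$ and $I$, named by unary predicates. The sort $I$ is $\ran(\pi)$. Each of $X$ and $Y$ is a copy of the set of reals $\tup{m,x,f}$ with $m\in\N$, $x\in\R$ and $f:\R\to\R$ continuous. The \emph{label} of $\tup{m,x,f}\in X$ is $x$ if $m=0$, and is $x\res m$ followed by zeros if $m>0$. For each $n$ there is a unary predicate $U_n$, holding of those elements of $X$ whose label has $n$th digit $1$. Finally, there is a binary function $F$. For $a=\tup{m,x,f}\in X$ and $b=\tup{n,y,g}\in Y$, let
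$$F(a,b)=\begin{cases}\pi(g(a))&\text{if }m\leq n,\\ \pi(f(b))&\text{if }m>n.\end{cases}$$
For all other pairs, let $F(a,b)=a$.

We claim that $\mathcal D$ is decidable. It has the following extension properties.
\begin{enumerate}
\item[(i)] Given distinct $b_1,\ldots,b_k\in Y$, any $c_1,\ldots,c_k\in I$ and any finite binary string, there are infinitely many $a\in X$ whose label extends that string and for which $F(a,b_i)=c_i$ for all $i$.
\item[(ii)] Given distinct $a_1,\ldots,a_k\in X$ and any $c_1,\ldots,c_k\in I$, there are infinitely many $b\in Y$ with $F(a_i,b)=c_i$ for all $i$.
\item[(iii)] The sort $I$ is infinite.
\end{enumerate}
For (i) and (ii), take the first coordinate large and choose a continuous function with the required finitely many values.

These properties, together with the axioms describing the sorts, the inclusions $U_n\of X$ and the trivial values of $F$, form a recursive set of first order axioms. In any finite sublanguage containing $F$ and the sorts, the isomorphisms between finite, possibly empty, substructures of two models form a back-and-forth system. Indeed, a new point of $I$ is matched using (iii). For a new point of $X$ or $Y$, we first match the finitely many values of $F$ that it generates, and then use (i) or (ii). So the axioms are complete and admit elimination of quantifiers, and a search through proofs finds a quantifier-free equivalent of any formula.

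Now any term with parameters from $\mathcal D$ reduces computably either to one of the parameters or to an expression $\pi(u)$, where $u$ is a real computed from the parameters. By Lemma \ref{invariants}(1), we can decide all atomic statements about such terms, and the underlying set is decidable as well. This proves the claim.

Suppose that $\R\not\of L$ and that $\mathcal B$ is a computable copy of $\mathcal D$ in a computable translation of the language. Fix an isomorphism between them. Let $x^*$ be the interleaving of $x$ with the constant sequence of ones. The relation ``$a\in X^{\mathcal B}$ has label $x^*$'' is $\Sigma^1_2$, since the label is read from the predicates $U_n$. By Lemma \ref{selection}, there are continuous $e$ and $h$, with $e$ injective, such that $h(z)\in X^{\mathcal B}$ has label $e(z)^*$ for every $z$. This label has infinitely many ones, so $h(z)$ corresponds in $\mathcal D$ to a point of the form $\tup{0,e(z)^*,f}$.

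The map $e^{-1}$ extends continuously to $\R$, since every nonempty closed subset of Cantor space is a retract. So there is a continuous $g$ with $g(\tup{0,e(z)^*,f})=z$ for all $z$ and $f$. Let $b\in Y^{\mathcal B}$ correspond to $\tup{0,0,g}$. Then $F^{\mathcal B}(h(z),b)$ corresponds to $\pi(z)$. The function $z\mapsto F^{\mathcal B}(h(z),b)$ is computable from $h$, $b$ and $\gcode F$, and it takes equal values at $z$ and $z'$ exactly when $\pi(z)=\pi(z')$. This contradicts Lemma \ref{invariants}(2).
\end{proof}

We can now assemble the equivalences.

\begin{proof}[Proof of Theorem \ref{equivalences}]
Let $T^*$ be the theory of Theorem \ref{complete}. Statement (1) implies (2) by Theorem \ref{languages}. Statement (2) implies (3) because $T^*$ is consistent and decidable, and (3) implies (1) by Theorem \ref{complete}.

That (2) implies (4) is the argument of \cite[Theorem 28]{HMSW}. Given an infinite decidable model $\mathcal A$, add to its elementary diagram continuum many new constants, with axioms making them distinct. This theory is consistent. It is also decidable, since it proves $\varphi(\vec a,\vec d\,)$, where $\vec d$ lists distinct new constants, exactly when $\mathcal A$ satisfies $\varphi(\vec a,\vec v\,)$ for all tuples $\vec v$ of distinct elements. A decidable model of it gives the required extension. Conversely, (4) applied to $\NN$ gives a decidable nonstandard model of $\Th(\NN)$, and so it implies (1) by Theorem \ref{tennenbaum}.

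Statement (1) implies (5) by Theorem \ref{quotientyes}. Statement (5) implies (6) because, as observed in \cite[Theorem 41]{HMSW}, the formal terms over the elements of a decidable structure, modulo equality of their values, form a computable quotient presentation of it. Finally, (6) implies (1) by Theorem \ref{quotientno}.
\end{proof}

\section{Future directions}

Two problems are suggested by these results.

\emph{Classes of theories.} Theorem \ref{languages} classifies the languages for which completeness holds. One can instead leave the language arbitrary and restrict the theory. Which model theoretic conditions on a complete decidable theory guarantee, in \ZFC, a decidable model in a computable translation?

\emph{Arbitrary presentations of a fixed language.} The proof of Theorem \ref{complete} recovers each function symbol from its behavior in the model. In poorer languages, a noncomputable change of presentation may conceal more. For which languages does every consistent decidable theory have a decidable model in some computable presentation?

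\end{document}
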